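\documentclass[oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{construction}[definition]{Construction}
\newtheorem{example}[definition]{Example}
\newtheorem{notation}[definition]{Notation}
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{conjecture}[definition]{Conjecture}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{theorem}[definition]{Theorem}

\DeclareMathOperator{\edim}{edim}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ann}{ann}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
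\newcommand{\fy}{\mathfrak y}

\begin{document}

\title[The Lech--Hironaka inequality for bases of rapid growth]
{Hilbert functions of flat extensions:\\ The Lech--Hironaka inequality for bases of rapid growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the Lech--Hironaka inequality for all flat local maps in equal characteristic up to an explicit error term, which involves the Hilbert function of the base only two or more degrees lower. We obtain the exact inequality whenever this Hilbert function grows quickly compared with the embedding codimension of the closed fibre.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}
When a local ring $S$ is flat over a local ring $R$, one expects $S$ to be at least as singular as $R$. Lech \cite{Lech60,Lech64} proposed to test this expectation on multiplicities and on Hilbert functions, and Hironaka \cite{Hironaka} met the second question in his work on resolution of singularities.

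The inequality for multiplicities was recently proved in \cite{OpenAI}, after earlier progress by Ma \cite{Ma}, Meng \cite{Meng}, and others. The inequality for Hilbert functions remains open. It is known in degree one, and in higher degrees for special classes of closed fibres.

In Theorem \ref{main}, we establish an estimate which holds in every degree and for every closed fibre. It implies the conjectured inequality when the Hilbert function of $R$ grows rapidly.

\subsection{Background}
All local rings below are commutative and Noetherian, and $\ell$ denotes length.

\begin{definition}[Hilbert functions]
Let $(A,\fm_A)$ be a local ring. For $n,i\geq 0$, we set
\[
H_A(n)=H^0_A(n)=\ell(\fm_A^n/\fm_A^{n+1}),\qquad H^{i+1}_A(n)=\sum_{j=0}^n H^i_A(j),
\]
and we extend these functions by zero to $n<0$. The \emph{Hilbert series} of $A$ is $h_A(t)=\sum_n H_A(n)t^n$. It converges for $0<t<1$.
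\end{definition}

Note that $H^1_A(n)=\ell(A/\fm_A^{n+1})$ and that $H_A(1)$ is the embedding dimension $\edim A$. The \emph{embedding codimension} of $A$ is $\edim A-\dim A$.

\begin{conjecture}[Lech--Hironaka]\label{LH}
Let $(R,\fm)\to(S,\fn)$ be a flat local homomorphism whose closed fibre $F=S/\fm S$ has dimension $d$. Then for all $n\geq 0$, we have
\begin{equation}\label{LHn}
H^1_S(n)\ \geq\ H^{d+1}_R(n).
\end{equation}
\end{conjecture}

Lech \cite{Lech64} treated the case $n=1$, and the case where $F$ is an Artinian complete intersection. Larfeldt and Lech \cite{LL} related the problem to the behaviour of Hilbert functions under localisation. Herzog \cite{Herzog} obtained further classes of fibres by deformation theory. In particular, he gave conditions on $F$ which force the map of tangent cones $\gr R\to\gr S$ to be flat.

In general, the tangent cone of $S$ has many relations which cannot be seen on $R$ or on $F$. Their number is not bounded in terms of $\edim F$, even in degree two:

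\begin{example}\label{quadrics}
Let $k$ be a field, fix $q\geq 3$, and set
\[
R=k[[x_0,\dots,x_q]],\qquad A=k[y_1,y_2,z]/\big((y_1,y_2)^{q+1},\,zy_1,\,zy_2,\,z^2\big).
\]
The element $z$ and the monomials $y_1^iy_2^{q-i}$ lie in the socle of $A$. Hence the $R$-span of the elements $y_1^iy_2^{q-i}-x_iz$ is an ideal of $R\otimes_kA$, and it is also a direct summand. The quotient $S$ is free over $R$, and its closed fibre has embedding dimension three. However, all $q+1$ products $x_iz$ belong to $\fn^3$.
\end{example}

\subsection{Techniques}
Suppose that $F$ is Artinian, and write $F=Q/I$ with $Q$ regular of dimension $c$. To first order, the deformation $S$ of $F$ is described by elements of the normal module $\Hom_Q(I,F)$. We will study the determinants
\begin{equation}\label{minor}
\det\big(\varphi_i(g_j)\big)_{1\leq i,j\leq c}\in F,\qquad \varphi_i\in\Hom_Q(I,F),\quad g_j\in I,
\end{equation}
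which are controlled by the ideals linked to $I$. There are two possibilities.

If the link of $I$ by some minimal reduction is not integral over $I$, then linking twice produces a deformation of $S$ over $R$ in which a reduced point splits off from the fibre. In this case, \eqref{LHn} follows from semicontinuity.

Otherwise, all determinants \eqref{minor} are integral over $I$. On a certain quotient of $F$, the first order deformation then behaves like a matrix of rank at most $c-1$, and the length of this quotient is at least a fixed fraction of the multiplicity $e(I)$. Example \ref{quadrics} shows that we cannot bound the \emph{number} of relations caused by terms of higher order. We can, however, bound the \emph{length} of the module they span by a multiple of $e(I)$. The multiplicity cancels when we compare the two lengths, and the resulting constants depend only on $c$.

\subsection{Statement of Results}
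For an integer $c\geq 1$, we set
\[
\kappa_c=c!\,c^c,\qquad N_c=2(2c+1)^2\kappa_c.
\]

\begin{theorem}[Main theorem]\label{main}
Let $R\to S$ be a flat local homomorphism of local rings containing a field, whose closed fibre has dimension $d$ and embedding codimension at most $c$. Then at least one of the following statements holds:
\begin{enumerate}
\item the inequality \eqref{LHn} is satisfied for all $n\geq 0$;
\item for all $n\geq 0$, we have
\[
H^1_S(n)\ \geq\ H^{d+1}_R(n)+H^d_R(n-1)-\kappa_c\sum_{j\geq 2}\binom{2c+j}{j}H^d_R(n-j).
\]
\end{enumerate}
\end{theorem}

The extension of residue fields is arbitrary here, and may be inseparable. In both cases, \eqref{LHn} holds up to an error which involves only $c$ and the values of $H_R^d$ in degrees at most $n-2$. The additional term $H^d_R(n-1)$ in (2) often absorbs this error:

\begin{corollary}[Rapid growth]\label{growth}
Let $R\to S$ be as in Theorem \ref{main}.
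\begin{enumerate}
\item If $H^d_R(i)\geq N_c\,H^d_R(i-1)$ for $1\leq i<n$, then \eqref{LHn} holds in degree $n$.
\item If $\edim R\geq N_c$, then \eqref{LHn} holds in degree two.
\item For all real numbers $0<t\leq 1/N_c$, we have $h_S(t)\geq h_R(t)/(1-t)^d$.
\end{enumerate}
\end{corollary}

Part (3) makes no assumption on $R$, and the interval on which it holds is independent of $R$ and $S$. For many Artinian bases, we obtain the conjecture in all degrees. Recall that an Artinian Gorenstein local ring of embedding dimension $e$ and socle degree $s$ is \emph{compressed} if its Hilbert function is given by $H(i)=H(s-i)=\binom{e+i-1}{i}$ for $0\leq i\leq s/2$.

\begin{corollary}[Artinian bases]\label{artinian}
Let $R\to S$ be as in Theorem \ref{main}. Then Conjecture \ref{LH} holds in each of the following cases:
\begin{enumerate}
\item $\fm^3=0$ and $\edim R\geq 2N_c$;
\item $R$ is compressed Gorenstein of socle degree $s\geq 2$ and $\edim R\geq sN_c$.
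\end{enumerate}
\end{corollary}

\begin{remark}
We do not settle Conjecture \ref{LH} in general. When $H_R$ grows slowly, the error term in Theorem \ref{main} outweighs the gain. Our proof also uses a coefficient field, and so does not apply in mixed characteristic.
\end{remark}

We collect the standard results we need in Section \ref{prelim}, separate the two possibilities described above in Section \ref{links}, and carry out the length comparison in Section \ref{proofs}.

\section{Preliminaries}\label{prelim}
We recall some facts about Hilbert functions, integral closure, and flat maps. General references are \cite{HIO}, \cite{HS}, and \cite{Matsumura}.

\subsection{Hilbert functions}
If $(R,\fm)\to S$ is flat and local with closed fibre $F$, then
\begin{equation}\label{grflat}
\fm^jS/\fm^{j+1}S\ \cong\ \fm^j/\fm^{j+1}\otimes_{R/\fm}F
\end{equation}
is a free $F$-module of rank $H_R(j)$. In particular, $H_S=H_R$ if $F$ is a field.

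For an element $t$ in the maximal ideal of a local ring $A$, the exact sequence
\[
A/\fm_A^n\xrightarrow{\ t\ }A/\fm_A^{n+1}\to A/(tA+\fm_A^{n+1})\to 0
\]
shows that
\begin{equation}\label{section}
H^1_{A/tA}(n)\ \geq\ H_A(n).
\end{equation}

We will also use Bennett's inequality \cite{Bennett} in the sharp form due to Singh \cite{Singh}, cf.\ \cite[\S30]{HIO}:

\begin{theorem}[Bennett, Singh]\label{bennett}
Let $A$ be an excellent local ring and $\fp$ a prime ideal with $\dim A/\fp=d$. Then $H_A(n)\geq H^d_{A_\fp}(n)$ for all $n$.
\end{theorem}

\subsection{Integral closure}
Let $(Q,\fy)$ be a regular local ring of dimension $c\geq 1$ with infinite residue field, and let $I$ be a $\fy$-primary ideal. Write $\overline I$ for its integral closure and $e(I)$ for its multiplicity.

\begin{remark}[Basic properties]\label{closure}
The following facts can be found in \cite[Chapters 8, 10, 11]{HS}, with the exception of (4), which is due to Lech \cite{Lech60}.
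\begin{enumerate}
\item A tuple $g=(g_1,\dots,g_c)$ in $I$ generates a reduction of $I$ precisely if its image in $I/\fy I$ is a system of parameters of the $c$-dimensional graded ring $\bigoplus_j I^j/\fy I^j$. This is a nonempty Zariski open condition on $(I/\fy I)^c$. We call such a tuple a \emph{minimal reduction}. It is a regular sequence, and it satisfies $\overline{(g)}=\overline I$ and $\ell(Q/(g))=e(I)$. Hence
\[
\ell(Q/I^{j+1})\ \leq\ \ell(Q/(g)^{j+1})\ =\ \binom{c+j}{j}e(I).
\]
\item If $I\subset I'$ are $\fy$-primary, then $e(I')\leq e(I)$. By a theorem of Rees, equality holds if and only if $I'\subset\overline I$.
\item There are finitely many discrete valuations $v$ whose valuation rings dominate $Q$, the \emph{Rees valuations} of $I$, such that $\overline I=\{f\in Q\mid v(f)\geq v(I)\text{ for all }v\}$.
\item We have $e(I)\leq c!\,\ell(Q/I)$.
\end{enumerate}
\end{remark}

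\subsection{Flat maps}
We will repeatedly use the following result, cf.\ \cite[Theorem 22.5 and its corollary]{Matsumura}.

\begin{lemma}[Local criterion]\label{criterion}
Let $A\to B$ be a local homomorphism, and let $u:M\to N$ be a map of finite $B$-modules with $N$ flat over $A$. If $u$ is injective modulo $\fm_A$, then $u$ is injective and its cokernel is flat over $A$. In particular, if $B$ is flat over $A$, then so is its quotient by any sequence which is regular on $B/\fm_AB$.
\end{lemma}

The core of our argument takes place in the following setting.

\begin{notation}[Standard form]\label{standard}
A flat local homomorphism $(R,\fm)\to(S,\fn)$ of local rings containing a field is in \emph{standard form} if $S$ is complete with infinite residue field $K$ and the closed fibre $F$ is Artinian of embedding dimension $c\geq 1$.

In this case, \cite[Section 1]{AFH} provides a minimal Cohen factorisation $R\to T\to S$. This means that $T$ is a complete local ring which is flat over $R$, the ring $Q=T/\fm T$ is regular of dimension $c$, and $T\to S$ is surjective. We write
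\[
S=T/J,\qquad F=Q/I,\qquad I=JQ.
\]
Choose a coefficient field of $T$, and elements $y_1,\dots,y_c\in T$ lifting generators of the maximal ideal $\fy$ of $Q$. The composite $K[[y_1,\dots,y_c]]\to T\to Q$ is an isomorphism. This makes $S$ into a $Q$-algebra for which $Q\to S\to F$ is the quotient map, and we have $\fn=\fm S+(y_1,\dots,y_c)S$.
\end{notation}

\section{Normal Vectors and Links}\label{links}
Throughout this section, we fix a homomorphism $R\to S$ in standard form and use Notation \ref{standard}. Our goal is to show that either \eqref{LHn} holds in all degrees or the ideal $I$ has the following property.

\begin{definition}[Deficient ideals]
The ideal $I$ is \emph{deficient} if for all $\varphi_1,\dots,\varphi_c\in\Hom_Q(I,F)$ and all $g_1,\dots,g_c\in I$, the determinant $\det(\varphi_i(g_j))$ belongs to $\overline I/I$.
\end{definition}

\subsection{Determinants of normal vectors}
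We begin by comparing a Koszul complex with a free resolution of $F$. This comparison is the basic tool of linkage theory \cite{PS}, and similar determinants appear in the work of Wiebe \cite{Wiebe}.

\begin{lemma}\label{det}
Let $g=(g_1,\dots,g_c)$ be a regular sequence in $I$, and let $\varphi_1,\dots,\varphi_c\in\Hom_Q(I,F)$. Then $\det(\varphi_i(g_j))$ lies in the image of $(g):I$ in $F$.
\end{lemma}
\begin{proof}
Let $\epsilon:P\to F$ be the minimal free resolution over $Q$. It has length $c$, and $P_0=Q$. Let $E$ be the Koszul complex on $g$, with exterior generators $e_1,\dots,e_c$, and choose a chain map $\gamma:E\to P$ which is the identity in degree zero. Since $E$ is a bounded complex of free modules, the map
\[
\epsilon_*:\Hom_Q(E,P)\to\Hom_Q(E,F)
\]
is a quasi-isomorphism. Its target has zero differential, as each $g_j$ lies in $I$.

For each $i$, the composite $P_1\to I\xrightarrow{\varphi_i}F$ is a cocycle. It therefore lifts to a cycle $\theta_i\in\Hom_Q(P,P)$ of homological degree $-1$. Choose lifts $a_{ij}\in Q$ of the elements $\varphi_i(g_j)$, and let $\iota_i:E\to E$ be the contraction with $\iota_i(e_j)=a_{ij}$. It anticommutes with the Koszul differential, so it is also a cycle of degree $-1$.

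Both $\epsilon\theta_i\gamma$ and $\epsilon\gamma\iota_i$ send $e_j$ to $\varphi_i(g_j)$. Hence $\theta_i\gamma$ is homotopic to $\gamma\iota_i$, and by iteration $\theta_1\cdots\theta_c\gamma$ is homotopic to $\gamma\iota_1\cdots\iota_c$. The images of these two maps in $\Hom_Q(E,F)$ are therefore equal, which gives
\[
\epsilon\,\theta_1\cdots\theta_c\,\gamma(e_1\wedge\dots\wedge e_c)\ =\ \pm\det\big(\varphi_i(g_j)\big).
\]
So the determinant lies in $\fb F$, where $\fb\subset Q$ is generated by the coordinates of $\gamma(e_1\wedge\dots\wedge e_c)\in P_c$.

Finally, $(\fb+(g))/(g)$ is the image of the map
\[
\Ext^c_Q(F,Q)\to\Ext^c_Q(Q/(g),Q)\cong Q/(g)
\]
induced by $\gamma$. The source is annihilated by $I$, and so $\fb\subset(g):I$.
\end{proof}

\begin{proposition}\label{deficient}
If $(g):I\subset\overline I$ for every minimal reduction $g$ of $I$, then $I$ is deficient.
\end{proposition}
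\begin{proof}
Fix $\varphi_1,\dots,\varphi_c$. For a $c$-tuple $f$ in $I$, let $\Delta(f)$ be the image of $\det(\varphi_i(f_j))$ in $Q/\overline I$. By Lemma \ref{det}, the function $\Delta$ vanishes on minimal reductions.

Let $f$ be arbitrary and let $g$ be a minimal reduction. By Remark \ref{closure}(1), the tuple $g+\lambda f$ is a minimal reduction for all but finitely many $\lambda\in K$. Hence $\Delta(g+\lambda f)$ is a polynomial in $\lambda$, with coefficients in the $K$-vector space $Q/\overline I$, which has infinitely many zeros. Its coefficient of $\lambda^c$ is $\Delta(f)$, which must therefore vanish.
\end{proof}

\subsection{Links in families}
It is well known that links can be formed in flat families, cf.\ \cite{PS,Buchweitz}. We include a proof of the version we need.

\begin{lemma}\label{flatlink}
Let $A\to B$ be a flat local homomorphism whose closed fibre is Artinian and Gorenstein. Let $\fb\subset B$ be an ideal, possibly the unit ideal, such that $B/\fb$ is flat over $A$. Then $B/\ann\fb$ is flat over $A$, its formation commutes with passage to quotients of $A$, and $\ann\ann\fb=\fb$.
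\end{lemma}
\begin{proof}
Choose a resolution $P$ of $B/\fb$ by finite free $B$-modules with $P_0=B$, and set $C^i=\Hom_B(P_i,B)$. By flatness, $P$ remains a resolution after passing to any quotient of $A$. The closed fibre of $B$ is self-injective, so $C^0\to C^1\to C^2$ is exact modulo $\fm_A$.

Let $N$ be the cokernel of $C^0\to C^1$. Then $N\to C^2$ is injective modulo $\fm_A$. By Lemma \ref{criterion}, it is injective with flat cokernel, and so $N$ is flat over $A$. The first two claims now follow from the exact sequence
\[
0\to B/\ann\fb\to C^1\to N\to 0.
\]

Applying them twice, we see that the surjection $B/\fb\to B/\ann\ann\fb$ has a flat target. It is an isomorphism on closed fibres, since every ideal in an Artinian Gorenstein ring equals its double annihilator. Its kernel therefore vanishes by Nakayama's lemma.
\end{proof}

The next result extends Lech's theorem for complete intersection fibres \cite{Lech64}, which is the case $(g):I=Q$.

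\begin{proposition}[Splitting off a point]\label{splitting}
Suppose that $(g):I\not\subset\overline I$ for some minimal reduction $g$ of $I$. Then $H^1_S(n)\geq H^1_R(n)$ for all $n$.
\end{proposition}
\begin{proof}
We first construct a deformation of $S$. Lift $g$ to a tuple $\tilde g$ in $J$. The ring $B=T/(\tilde g)$ is flat over $R$, and its closed fibre $Q/(g)$ is Artinian and Gorenstein. Set
\[
I'=(g):I,\qquad J'=(\tilde g):J.
\]
Lemma \ref{flatlink} shows that $T/J'$ is flat over $R$, that $J'Q=I'$, and that $(\tilde g):J'=J$.

Choose generators $f_1,\dots,f_m$ of $I'$ and lifts $\tilde f_i\in J'$. Introduce variables $t$ and $s=(s_{ji})$ for $1\leq j\leq c$ and $1\leq i\leq m$. Let $\widetilde T$ be the localisation of $T[s,t]$ at the prime ideal generated by $\fm_T$ and $t$, and put
\[
\widetilde R=R[t]_{(\fm,t)},\qquad G_j=\tilde g_j+t\sum_i s_{ji}\tilde f_i,\qquad \widetilde B=\widetilde T/(G_1,\dots,G_c).
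\]
Modulo $(\fm,t)$, the elements $G_j$ reduce to the regular sequence $g$. Hence $\widetilde B$ is flat over $\widetilde R$, with an Artinian Gorenstein closed fibre. As $G_j\in J'\widetilde T$, the ring $\widetilde B/J'\widetilde B=\widetilde T/J'\widetilde T$ is also flat over $\widetilde R$. We may therefore apply Lemma \ref{flatlink} to
\[
\widetilde S=\widetilde B/\ann(J'\widetilde B).
\]
The ring $\widetilde B/t\widetilde B$ is a localisation of $B[s]$, so it is flat over $B$. Since $(\tilde g):J'=J$, we find that $\widetilde S/t\widetilde S\cong S[s]_{\fn S[s]}$. This ring has the same Hilbert function as $S$.

Next, we examine the ring $D=\widetilde B/\fm\widetilde B$. It is a one-dimensional complete intersection on which $t$ is a parameter, and $\ell(D/tD)=\ell(Q/(g))=e(I)$. The associativity formula gives
\begin{equation}\label{assoc}
e(I)=\sum_{\fp}\ell(D_\fp)\,\ell\big(D/(\fp+tD)\big),
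\end{equation}
where $\fp$ runs over the minimal primes of $D$. We claim that one of them does not contain $I'$.

This is clear if $I'=Q$, so assume that $I'$ is $\fy$-primary. Then the only minimal prime containing $I'$ is $\fy D$, and $D/\fy D\cong K(s)[t]_{(t)}$. Its contribution to \eqref{assoc} is the colength of $(G_1,\dots,G_c)$ in the regular local ring $Q'=Q[s,t]_{\fy Q[s,t]}$. Writing $g_j=\sum_i a_{ji}f_i$, we have
\[
G_j=\sum_i(a_{ji}+ts_{ji})f_i\quad\text{in }Q'.
\]
The residues of these coefficients are algebraically independent over $K$. The open condition in Remark \ref{closure}(1) for the ideal $I'Q'$ is defined over $K$, so the $G_j$ form a minimal reduction of $I'Q'$. The contribution of $\fy D$ is therefore $e(I')$. As $I'$ contains $(g)$ and is not integral over it, Remark \ref{closure}(2) gives $e(I')<e(I)$. The claim now follows from \eqref{assoc}.

Fix a minimal prime $\fp$ of $D$ and an index $i$ with $f_i\notin\fp$. We also have $t\notin\fp$. After inverting $tf_i$ in $Q[s,t]$, the equations $G_j=0$ simply eliminate the variables $s_{1i},\dots,s_{ci}$. Thus $D_\fp$ is regular, and hence a field.

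Let $\mathfrak P\subset\widetilde B$ be the preimage of $\fp$. It does not contain $J'$, so the ideal $\ann(J'\widetilde B)$ is contained in $\mathfrak P$ and vanishes in $\widetilde B_{\mathfrak P}$. We may thus regard $\mathfrak P$ as a prime of $\widetilde S$, with $\dim\widetilde S/\mathfrak P=1$ and $\widetilde S_{\mathfrak P}=\widetilde B_{\mathfrak P}$. This localisation is flat over $R$ with closed fibre the field $D_\fp$, and so it has the same Hilbert function as $R$.

The ring $\widetilde S$ is excellent, as it is essentially of finite type over the complete local ring $T$. Combining \eqref{section} with Theorem \ref{bennett}, we obtain
\[
H^1_S(n)=H^1_{\widetilde S/t\widetilde S}(n)\ \geq\ H_{\widetilde S}(n)\ \geq\ H^1_{\widetilde S_{\mathfrak P}}(n)=H^1_R(n).\qedhere
\]
\end{proof}

Propositions \ref{deficient} and \ref{splitting} together give the desired alternative:

\begin{corollary}\label{dichotomy}
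Either $H^1_S(n)\geq H^1_R(n)$ for all $n$, or the ideal $I$ is deficient.
\end{corollary}

\section{The Main Theorem}\label{proofs}
It remains to estimate $H^1_S(n)$ when $I$ is deficient. We will interpret this number as the minimal number of generators of a $Q$-module, which we then bound from below by comparing lengths.

\subsection{From determinants to lengths}
Let $Q=K[[y_1,\dots,y_c]]$ with $K$ infinite and $c\geq 1$, let $I$ be a $\fy$-primary ideal, and set $F=Q/I$. A matrix over an Artinian ring can have a large image even if its minors vanish. We avoid this difficulty by passing to the following rings.

\begin{construction}[Truncated valuation rings]\label{truncated}
For each Rees valuation $v$ of $I$, with valuation ring $V_v$, we set
\[
O_v=V_v\big/\{f\in V_v\mid c\,v(f)\geq v(I)\}.
\]
This is a nonzero Artinian local $F$-algebra. Let $\fq$ be the kernel of $Q\to\prod_vO_v$, so that $I\subset\fq\subset\fy$, and set $L=\ell(Q/\fq)$.
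\end{construction}

\begin{lemma}\label{size}
We have $e(I)/\kappa_c\leq L\leq\ell(F)$.
\end{lemma}
\begin{proof}
The second inequality holds because $I\subset\fq$. Remark \ref{closure}(3) shows that $\fq^c\subset\overline I$, and so
\[
e(I)=e(\overline I)\leq e(\fq^c)=c^ce(\fq)\leq c^c\,c!\,L
\]
by Remark \ref{closure}(2) and (4).
\end{proof}

\begin{lemma}\label{rank}
Suppose that $I$ is deficient, and let $\varphi:I\to F^m$ be $Q$-linear. Then for each $v$, the $O_v$-submodule of $O_v^m$ spanned by $\varphi(I)$ can be generated by $c-1$ elements.
\end{lemma}
\begin{proof}
Evaluate $\varphi$ on generators of $I$, and lift the resulting matrix to $Q$. All of its $c\times c$ minors lie in $\overline I$, and so have valuation at least $v(I)$. Put the matrix into Smith normal form over $V_v$, and let $\nu_1\leq\nu_2\leq\dots$ be the valuations of the nonzero diagonal entries. If there are at least $c$ of them, then
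\[
c\,\nu_c\ \geq\ \nu_1+\dots+\nu_c\ \geq\ v(I).
\]
Hence at most $c-1$ diagonal entries remain nonzero in $O_v$.
\end{proof}

\begin{lemma}\label{length}
Let $C$ be a $Q$-module of finite length. If $C\otimes_QO_v$ surjects onto $O_v^s$ for every $v$, then $\ell(C)\geq sL$.
\end{lemma}
\begin{proof}
We argue by induction on $s$, the case $s=0$ being trivial. For $s\geq 1$, choose a surjection for each $v$. Let $C_v\subset C$ consist of the elements whose image in $O_v^s$ vanishes modulo the maximal ideal of $O_v$. This is a proper $K$-subspace, because the image of $C$ generates $O_v^s$.

As $K$ is infinite and there are finitely many $v$, we can pick $z\in C$ outside all $C_v$. The image of $z$ in each $O_v^s$ is part of a basis. The annihilator of $z$ is therefore contained in $\fq$, which gives $\ell(Qz)\geq L$. Moreover, $C/Qz$ satisfies the hypothesis with $s-1$ in place of $s$.
\end{proof}

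\subsection{Counting generators}
We can now prove the key estimate.

\begin{theorem}[Generator bound]\label{generators}
Suppose that $I$ is deficient, and fix $n\geq 1$. Let $B$ be a commutative $Q$-algebra with an ideal $\fa$ satisfying the following conditions:
\begin{enumerate}
\item the map $Q\to B/\fa$ is surjective with kernel $I$;
\item $\fa^{n+1}=0$;
\item for $0\leq j\leq n$, the $F$-module $\fa^j/\fa^{j+1}$ is free of finite rank $r_j$.
\end{enumerate}
Then
\[
\dim_K(B/\fy B)\ \geq\ r_n-(c-2)\,r_{n-1}-\kappa_c\sum_{j=2}^n\binom{c+j}{j}r_{n-j}.
\]
\end{theorem}
\begin{proof}
Filter $B/\fy B$ by the images of the ideals $\fa^j$. The $j$-th graded piece is a quotient of $(\fa^j/\fa^{j+1})\otimes_FK$. Choose a basis of this piece and lift it to $\fa^j$. We call the lifts the \emph{generators of level $j$}. Their classes form part of an $F$-basis of $\fa^j/\fa^{j+1}$, so there are at most $r_j$ of them. By Nakayama's lemma, the generators of all levels span $B$ as a $Q$-module.

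Write $u_1,\dots,u_a$ for the generators of level $n-1$ and $w_1,\dots,w_b$ for those of level $n$. Let $U\subset\fa^{n-1}$ be the $Q$-module spanned by these $a+b$ elements, and let $M$ be the $Q$-module spanned by all other generators. We will bound the length of $\fa^{n-1}/U$ from both sides.

For the upper bound, observe that a generator of level $n-j$ is annihilated by $I^{j+1}$, since $IB\subset\fa$. As $B=M+U$, Remark \ref{closure}(1) and Lemma \ref{size} give
\begin{equation}\label{upper}
\begin{aligned}
\ell(\fa^{n-1}/U)\ \leq\ \ell(B/U)\ \leq\ \ell(M)\ &\leq\ \sum_{j=2}^nr_{n-j}\,\ell(Q/I^{j+1})\\
&\leq\ L\,\kappa_c\sum_{j=2}^n\binom{c+j}{j}r_{n-j}.
\end{aligned}
\end{equation}

For the lower bound, we use that the $u_i$ form part of an $F$-basis of $\fa^{n-1}/\fa^n$. This implies that $\fa^{n-1}/(U+\fa^n)\cong F^{r_{n-1}-a}$ and that
\[
U\cap\fa^n=\sum_{i=1}^aIu_i+\sum_{j=1}^bQw_j.
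\]
Setting $C=\fa^n/(U\cap\fa^n)$, we obtain
\begin{equation}\label{split}
\ell(\fa^{n-1}/U)=(r_{n-1}-a)\,\ell(F)+\ell(C).
\end{equation}

The structure map $Q\to B$ induces a $Q$-linear map $\varphi:I\to\fa/\fa^2\cong F^{r_1}$. Since $\fa^2u_i=0$, the module $Iu_i$ is the image of the composite
\[
I\xrightarrow{\ \varphi\ }\fa/\fa^2\xrightarrow{\ \cdot\,u_i\ }\fa^n.
\]
By Lemma \ref{rank}, its span in $\fa^n\otimes_FO_v\cong O_v^{r_n}$ can be generated by $c-1$ elements. Hence $C\otimes_QO_v$ is the quotient of $O_v^{r_n}$ by at most $(c-1)a+b$ relations.

Set $s=r_n-(c-1)a-b$. If $s>0$, then the Smith normal form shows that $C\otimes_QO_v$ surjects onto $O_v^s$ for every $v$, and Lemma \ref{length} gives $\ell(C)\geq sL$. If $s\leq 0$, this inequality is trivial. As $\ell(F)\geq L$, we deduce from \eqref{split} that
\[
\ell(\fa^{n-1}/U)\ \geq\ L\,\big(r_{n-1}-a+r_n-(c-1)a-b\big).
\]
Comparing this with \eqref{upper} and dividing by $L$, we find
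\[
a+b\ \geq\ r_n+r_{n-1}-(c-1)a-\kappa_c\sum_{j=2}^n\binom{c+j}{j}r_{n-j}.
\]
The theorem follows, as $a\leq r_{n-1}$ and $a+b\leq\dim_K(B/\fy B)$.
\end{proof}

To apply this result to Hilbert functions, we translate the fibre by a generic infinitesimal vector.

\begin{proposition}\label{estimate}
Let $R\to S$ be in standard form, and suppose that $I$ is deficient. Then for all $n\geq 0$, we have
\[
H^1_S(n)\ \geq\ H^1_R(n)+H_R(n-1)-\kappa_c\sum_{j\geq 2}\binom{2c+j}{j}H_R(n-j).
\]
\end{proposition}
\begin{proof}
Both sides equal $1$ for $n=0$, so assume that $n\geq 1$. Set
\[
B=S[z_1,\dots,z_c]\big/(\fm,z_1,\dots,z_c)^{n+1},\qquad \fa=(\fm,z_1,\dots,z_c)B.
\]
We make the Artinian local $K$-algebra $B$ into a $Q$-algebra by sending $y_i$ to $y_i-z_i$. Modulo $\fa$, this is the original surjection $Q\to F$. By \eqref{grflat}, the modules $\fa^j/\fa^{j+1}$ are free over $F$ for $j\leq n$, and their ranks $r_j$ are the corresponding coefficients of $h_R(t)/(1-t)^c$. Moreover,
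\[
B/\fy B\ \cong\ S/(\fm,y_1,\dots,y_c)^{n+1}\ =\ S/\fn^{n+1}.
\]

Theorem \ref{generators} therefore shows that $H^1_S(n)$ is at least the coefficient of $t^n$ in $h_R(t)\psi(t)$, where
\begin{align*}
\psi(t)&=\frac{1}{(1-t)^c}\left(1-(c-2)t-\kappa_c\Big(\frac1{(1-t)^{c+1}}-1-(c+1)t\Big)\right)\\
&=\frac{1+\kappa_c+\big(\kappa_c(c+1)-c+2\big)t}{(1-t)^c}-\frac{\kappa_c}{(1-t)^{2c+1}}.
\end{align*}
The first expression shows that $\psi(t)\equiv 1+2t$ modulo $t^2$. In the second expression, all coefficients of the first fraction are at least $1$. For $j\geq 2$, the coefficient of $t^j$ in $\psi(t)$ is thus at least $1-\kappa_c\binom{2c+j}{j}$. This gives the claimed inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Assume first that $d=0$. Replacing $S$ by the completion of $S[X]_{\fn S[X]}$, we may assume that $S$ is complete with infinite residue field. This preserves flatness, as well as the Hilbert functions of $S$ and of its closed fibre.

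If the closed fibre is a field, then $H_S=H_R$ and (1) holds. Otherwise, $R\to S$ is in standard form. Statement (2) becomes weaker when $c$ is increased, so we may take $c=\edim F$. The result then follows from Corollary \ref{dichotomy} and Proposition \ref{estimate}.

For general $d$, choose a prime $\fp$ of the completion $\widehat S$ which contains $\fm\widehat S$ and satisfies $\dim\widehat S/\fp=d$. Set $S'=\widehat S_\fp$. Then $R\to S'$ is flat and local, and its closed fibre is Artinian. Write $\widehat F$ as a quotient of a regular local ring of dimension $\edim F$. The prime corresponding to $\fp$ in this regular ring has height $\edim F-d\leq c$, so the closed fibre of $S'$ has embedding dimension at most $c$. Theorem \ref{bennett} gives
\begin{equation}\label{localise}
H^1_S(n)\ \geq\ H^{d+1}_{S'}(n)\qquad\text{for all }n.
\end{equation}
We already know that (1) or (2) holds for $R\to S'$. Taking partial sums $d$ times and using \eqref{localise}, we obtain the same statement for $R\to S$.
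\end{proof}

\subsection{Bases of rapid growth}
To deduce the corollaries, we need an elementary estimate. We have $\binom{2c+j}{j}\leq(2c+1)^j$, and $(2c+1)t\leq 1/2$ for $0<t\leq 1/N_c$. For such $t$, it follows that
\begin{equation}\label{tail}
\kappa_c\sum_{j\geq 2}\binom{2c+j}{j}t^{j}\ \leq\ 2\kappa_c(2c+1)^2t^2\ =\ N_c\,t^2.
\end{equation}
Now suppose that $\rho\geq N_c$ and that $H^d_R(i)\geq\rho\,H^d_R(i-1)$ for $1\leq i<n$. Then $H^d_R(n-j)\leq\rho^{1-j}H^d_R(n-1)$ for all $j\geq 2$. Applying \eqref{tail} with $t=1/\rho$, we obtain
\begin{equation}\label{absorb}
\kappa_c\sum_{j\geq 2}\binom{2c+j}{j}H^d_R(n-j)\ \leq\ \frac{N_c}{\rho}\,H^d_R(n-1).
\end{equation}

\begin{proof}[Proof of Corollary \ref{growth}]
All three claims follow from statement (1) of Theorem \ref{main}, so we may assume that statement (2) holds. The first claim then follows from \eqref{absorb} with $\rho=N_c$. The second follows from its case $n=2$, as $H^d_R(0)=1$ and $H^d_R(1)=\edim R+d$.

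For the third claim, we multiply statement (2) by $t^n$ and sum over $n$. Using \eqref{tail}, we find
\[
\frac{h_S(t)}{1-t}\ \geq\ \frac{h_R(t)}{(1-t)^{d+1}}+\frac{h_R(t)}{(1-t)^d}\,\big(t-N_ct^2\big).
\]
The last term is nonnegative for $0<t\leq 1/N_c$.
\end{proof}

For an Artinian base, the surplus in one degree can pay for all later degrees:

\begin{proposition}\label{alldegrees}
Let $R\to S$ be as in Theorem \ref{main}, with $R$ Artinian. Suppose that there is some $n\geq 1$ such that
\[
H_R(i)\geq 2N_c\,H_R(i-1)\ \text{ for }1\leq i<n,\qquad\text{and}\qquad\sum_{i>n}H_R(i)\leq\tfrac12H_R(n-1).
\]
Then \eqref{LHn} holds in all degrees.
\end{proposition}
\begin{proof}
By \eqref{localise}, we may assume that $d=0$. We may also assume that statement (2) of Theorem \ref{main} holds. Degrees up to $n$ are covered by Corollary \ref{growth}(1). For $n'>n$, we use \eqref{absorb} with $\rho=2N_c$ to obtain
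\[
H^1_S(n')\ \geq\ H^1_S(n)\ \geq\ H^1_R(n)+\tfrac12H_R(n-1)\ \geq\ \ell(R)\ \geq\ H^1_R(n').\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{artinian}]
In case (1), we apply Proposition \ref{alldegrees} with $n=2$.

In case (2), set $e=\edim R$, $m=\lfloor s/2\rfloor$, and $n=m+1$. For $1\leq i\leq m$, we have
\[
\frac{H_R(i)}{H_R(i-1)}=\frac{e+i-1}{i}\ \geq\ \frac em\ \geq\ 2N_c.
\]
If $i>n$, then $s-i\leq m-1$. The symmetry of $H_R$ therefore gives
\[
\sum_{i>n}H_R(i)\ \leq\ \sum_{i<m}H_R(i)\ \leq\ \frac{H_R(m)}{2N_c-1}\ \leq\ \tfrac12H_R(n-1),
\]
and Proposition \ref{alldegrees} applies again.
\end{proof}

\end{document}
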